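# Optimal embeddings between Orlicz–Sobolev spaces of different smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breit and Cianchi proved that $W^{s,A}(\mathbb R^n)$ embeds into $W^{r,B}(\mathbb R^n)$ when $B$ is the Sobolev conjugate $A_{n/(s-r)}$ of the Young function $A$. We show that this target is in general not optimal, even locally. For all non-integer $0<r<s$ and all Young functions $A,B$, the embedding holds if and only if
$$A^{-1}(t)\le C\max\{1,t\}^{(s-r)/n}B^{-1}(t)\qquad(t>0).$$
We find the optimal Orlicz target and the optimal Orlicz domain, and we characterize compactness. These results follow from a reduction principle for arbitrary rearrangement-invariant norms, which also covers integer $s$.

## 1. Introduction

Throughout, functions are real-valued and
$$n\ge1,\quad 0<r<s,\quad r\notin\mathbb N,\quad \delta=s-r,\quad \theta=\delta/n,\quad w(t)=\min\{t,1\}^\theta .$$
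Unless stated otherwise, $C$ and the constants in $\approx$ depend only on $n,s,r$. An arrow between spaces denotes a continuous embedding.

An *r.i. space* is a rearrangement-invariant Banach function space $X$ on $(0,\infty)$ in the sense of [6]; in particular it has the Fatou property. For a function $f$ on a $\sigma$-finite measure space, let $f^*$ be its decreasing rearrangement. Put $f^{**}(t)=t^{-1}\int_0^tf^*$ and $\|f\|_X=\|f^*\|_X$.

Equip $\mathbb R^n\times\mathbb R^n$ with the measure $d\mu=|h|^{-n}dx\,dh$, and put
$$D^\sigma v(x,h)=\frac{v(x+h)-v(x)}{|h|^\sigma},\qquad 0<\sigma<1.$$
If $\rho=m+\sigma$ with $m\in\mathbb N_0$ and $0<\sigma<1$, let $|u|_{\rho,X}=\|D^\sigma\nabla^mu\|_X$. If $\rho\in\mathbb N$, let $|u|_{\rho,X}=\|\nabla^\rho u\|_X$. The space $W^\rho X$ on $\mathbb R^n$ is defined by the norm
$$\|u\|_{W^\rho X}=|u|_{\rho,X}+\sum_{0\le l<\rho}\|\nabla^lu\|_X .$$

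A *Young function* is a convex, left-continuous $A:[0,\infty)\to[0,\infty]$ with $A(0)=0$ that is not identically $0$ or $\infty$ on $(0,\infty)$. We write $A^{-1}(t)=\sup\{x:A(x)\le t\}$ and give $L^A$ the Luxemburg norm. Then $W^\rho L^A=W^{\rho,A}$ is exactly the Orlicz–Sobolev space used in [7].

### Previous results

The main theorem of Breit and Cianchi [7, Theorem 2.1] reads as follows. Let $s\notin\mathbb N$ and $\delta<n$, and suppose that
$$H(x)=\Big(\int_0^x\Big(\frac y{A(y)}\Big)^{\frac\theta{1-\theta}}dy\Big)^{1-\theta}$$
is finite. Then
$$W^{s,A}\to W^{r,A_{n/\delta}},\qquad A_{n/\delta}=A\circ H^{-1},\tag{1.1}$$
where $H^{-1}$ is the left-continuous inverse. To my knowledge this is the best previously known embedding between these spaces for general Young functions.

Optimal results are known for other kinds of targets. Alberico, Cianchi, Pick and Slavíková found the optimal targets of smoothness zero [3], the optimal moduli of continuity [4] and the optimal Campanato targets [5]. For integer-order spaces and targets of smoothness zero there are reduction principles involving a Hardy operator [2, 16]. For power functions the admissible embeddings are classical; see [8]. The recent papers [9, 19] concern Orlicz potential spaces, and [15] concerns Gagliardo–Nirenberg inequalities for a different, mixed norm of the differences.

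### New results

Call $(n,s,r)$ *exceptional* if $n=1$, $s\in\mathbb N$ and $s-r<1$. This never happens in the setting of (1.1).

**Theorem 1.** *Let $(n,s,r)$ be non-exceptional, and let $A,B$ be arbitrary Young functions.*

**(a)** *$W^{s,A}\to W^{r,B}$ if and only if*
$$\kappa:=\sup_{t>0}\frac{A^{-1}(t)}{\max\{1,t\}^\theta B^{-1}(t)}<\infty .$$
*The norm of the embedding is $\approx\kappa$.*

**(b)** *There are Young functions $B_{\rm opt}$ and $A_{\rm opt}$ with*
$$B_{\rm opt}^{-1}(t)\approx\beta(t):=\sup_{0<\tau\le t}\frac{A^{-1}(\tau)}{\max\{1,\tau\}^\theta},\qquad
A_{\rm opt}^{-1}(t)\approx\alpha(t):=t\inf_{0<\tau\le t}\frac{\max\{1,\tau\}^\theta B^{-1}(\tau)}{\tau}.$$
*They give the optimal Orlicz target for $A$ and the optimal Orlicz domain for $B$:*
$$W^{s,A}\to W^{r,B}\iff L^{B_{\rm opt}}\to L^B\iff L^A\to L^{A_{\rm opt}}.$$

**(c)** *Let $\varrho(t)=A^{-1}(t)/(t^\theta B^{-1}(t))$. The best constant $c\in[0,\infty]$ in the inequality $|u|_{r,L^B}\le c\,|u|_{s,L^A}$, $u\in W^{s,A}$, is $\approx\sup_{t>0}\varrho(t)$.*

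**(d)** *Let $\Omega\ne\emptyset$ be bounded and open, and let $W^{s,A}_\Omega$ consist of the $u\in W^{s,A}$ that vanish a.e. outside $\Omega$. Then $W^{s,A}_\Omega\to W^{r,B}$ if and only if $\limsup_{t\to\infty}\varrho(t)<\infty$. This embedding is compact if and only if $\lim_{t\to\infty}\varrho(t)=0$.*

Theorem 1 needs neither $\delta<n$ nor the finiteness of $H$, and it contains (1.1). Indeed, $y/A(y)$ is nonincreasing, so $H(x)\ge x/A(x)^\theta$. Hence
$$A_{n/\delta}^{-1}(t)\ge H(A^{-1}(t))\ge t^{-\theta}A^{-1}(t),$$
which gives $\kappa\le1$ for $B=A_{n/\delta}$.

The improvement is strict in the borderline cases. Let $p=n/\delta>1$, and let $A(t)$ be equivalent to $t^p(\log t)^\gamma$ near infinity. Then $t^{-\theta}A^{-1}(t)$ is comparable to $(\log t)^{-\gamma/p}$ for large $t$. The two targets behave near infinity as follows; the middle column is from [7, Example 2.4].

| | $A_{n/\delta}(t)$ | $B_{\rm opt}(t)$ |
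|---|---|---|
| $\gamma<0$ | $\exp\big(t^{p/(p-1-\gamma)}\big)$ | $\exp\big(t^{p/(-\gamma)}\big)$ |
| $0\le\gamma<p-1$ | $\exp\big(t^{p/(p-1-\gamma)}\big)$ | $\infty$ |
| $\gamma=p-1$ | $\exp\exp\big(t^{p/(p-1)}\big)$ | $\infty$ |

In the last two rows the optimal target agrees locally with the Hölder space in Morrey's embedding. The first row is an exponential embedding with a strictly larger, and optimal, exponent.

Theorem 1 follows from a more general result. For r.i. spaces $X,Y$ put
$$K(X,Y)=\sup_{\|f\|_X\le1}\|wf^*\|_Y,\qquad K^\sharp(X,Y)=\sup_{\|f\|_X\le1}\|t^\theta f^{**}(t)\mathbf 1_{(0,1)}(t)\|_Y .$$

**Theorem 2 (reduction principle).** *For all r.i. spaces $X,Y$,*
$$\sup_{\|u\|_{W^sX}\le1}\|u\|_{W^rY}\approx
\begin{cases}K(X,Y)&\text{if $(n,s,r)$ is non-exceptional,}\\ K(X,Y)+K^\sharp(X,Y)&\text{if it is exceptional.}\end{cases}$$

So a target of fractional smoothness is governed by a multiplication operator, whereas a target of smoothness zero is governed by a Hardy operator. This explains why the Sobolev conjugate, which is optimal in [3], is not optimal in (1.1).

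The extra term in the exceptional case cannot be omitted. We have $K^\sharp(L^1,Y)=\|t^{\theta-1}\mathbf 1_{(0,1)}\|_Y$, which recovers the known failure of $W^{1,1}(\mathbb R)\to W^{r,1/r}(\mathbb R)$ [8]. If $f\mapsto f^{**}$ is bounded on $X$, then $K^\sharp\le C_XK$ and the distinction disappears. The operator in $K^\sharp$ is familiar from the theory of the fractional maximal function [13, 18].

**Corollary 3 (optimal r.i. target).** *Let $(n,s,r)$ be non-exceptional and let $X$ be an r.i. space. Let $Y_X$ be the associate space of the r.i. space $Z$ with norm*
$$\|g\|_Z=\sup_{\|f\|_X\le1}\int_0^\infty(wf^*)^*g^*.$$
*Then $W^sX\to W^rY$ if and only if $Y_X\to Y$.*

*Suppose also that $\|f(R\,\cdot)\|_X\le cR^{-\eta}\|f\|_X$ for all $R\ge1$, with some $\eta>\theta$. Then $\|g\|_{Y_X}$ is equivalent to $\|g^*/w\|_X$. In particular, $Y_{L^p}=L^{q,p}\cap L^p$ when $1\le p<n/\delta$ and $1/q=1/p-\theta$.*

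### Method

Wavelets turn $W^sX$, for $s\notin\mathbb N$, into the space $X$ over an atomic measure. This is classical for $X=L^p$ [17]; see [7] and [12] for related Littlewood–Paley descriptions in the Orlicz and Lorentz cases. The embedding then multiplies the value at each atom by the $\theta$-th power of its mass. Lemma 5 estimates this operator without loss.

Integer $s$ needs a further argument. It uses Lipschitz truncation [1] and the idea, from [10], of estimating wavelet coefficients by the coarea formula.

## 2. Rearrangement lemmas

We use the following facts from [6]. The map $f\mapsto f^{**}(t)$ is subadditive on every $\sigma$-finite measure space. If $f^{**}\le g^{**}$, then $\|f\|_X\le\|g\|_X$. Also,
$$\|f^*(\cdot/c)\|_X\le\max\{1,c\}\|f\|_X,\qquad f^{**}(t)\|\mathbf 1_{(0,t)}\|_X\le\|f\|_X .$$
We abbreviate $K=K(X,Y)$ and $K^\sharp=K^\sharp(X,Y)$.

**Lemma 4 (Schur test).** *Let $k\ge0$ be a measurable kernel on a product of two $\sigma$-finite measure spaces. Suppose that its integral in each variable separately is at most $c$. Then $g=\int k(\cdot,y)|f(y)|\,dy$ satisfies $g^{**}\le cf^{**}$.*

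*Proof.* The operator has norm at most $c$ on $L^1$ and on $L^\infty$. Splitting $|f|=(|f|-f^*(t))_++\min\{|f|,f^*(t)\}$ gives
$$tg^{**}(t)\le c\|(|f|-f^*(t))_+\|_1+ctf^*(t)=ctf^{**}(t).\qquad\square$$

**Lemma 5.** *Let $\nu$ be a measure on a countable set, with point masses $0<\nu_i\le1$. Then every sequence $a$ on this set satisfies*
$$\|(\nu_i^\theta a_i)\|_Y\le2^{1+\theta}K\|a\|_X .$$

*Proof.* By the Fatou property we may assume that $a$ has finite support. Then $a^*=\sum|a_i|\mathbf 1_{I_i}$, with disjoint intervals $I_i\subset[0,\infty)$ of length $\nu_i$. On the right half of $I_i$ we have $t\ge\nu_i/2$, and so $\nu_i^\theta|a_i|\le2^\theta w(t)a^*(t)$. Therefore
$$\nu\{i:\nu_i^\theta|a_i|>y\}\le2\,|\{2^\theta wa^*>y\}|\qquad(y>0).$$
The dilation estimate finishes the proof. $\square$

The next lemma is of a well-known type; compare [13, 16].

**Lemma 6.** *Let $\phi\ge0$ be nonincreasing on $(0,1]$, and let $\Phi(t)=\sup_{t\le\tau\le1}\tau^\theta\phi(\tau)$. Then*
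$$\|\Phi\mathbf 1_{(0,1)}\|_Y\le2^{1+\theta}\|t^\theta\phi(t)\mathbf 1_{(0,1)}(t)\|_Y.$$

*Proof.* If $\Phi(t)>y$, choose $\tau\in[t,1]$ with $\tau^\theta\phi(\tau)>y$. Then $(2x)^\theta\phi(x)>y$ for $x\in(\tau/2,\tau)$. Hence $|\{\Phi>y\}|\le2|\{x\in(0,1):(2x)^\theta\phi(x)>y\}|$, and the dilation estimate applies. $\square$

## 3. Wavelets

Put $L=\lfloor s\rfloor+1$. Take a Daubechies scaling function $\psi^0$ and wavelet $\psi^1$ of class $C^L$, supported in $[-M,M]$ with $M\ge1$, and such that $\int x^l\psi^1dx=0$ for $0\le l\le L$. For $e\in\{0,1\}^n$ let $\psi^e(x)=\prod_i\psi^{e_i}(x_i)$.

Let $\Lambda$ be the set of $\lambda=(e,j,k)\in\{0,1\}^n\times\mathbb N_0\times\mathbb Z^n$, where $e=0$ is allowed only if $j=0$. We call $j$ the level of $\lambda$. Put
$$\psi_\lambda(x)=\psi^e(2^jx-k),\qquad Q_\lambda=2^{-j}(k+[-M,M]^n),$$
$$\nu_\lambda=2^{-jn},\qquad c_\lambda(u)=\nu_\lambda^{-1}\int u\psi_\lambda .$$
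Sequences on $\Lambda$ are always rearranged with respect to the measure $\nu$ with masses $\nu_\lambda$. Note that
$$\nu_\lambda^\theta=2^{-j\delta}.$$

We use two standard facts [11, 17]. The functions $\nu_\lambda^{-1/2}\psi_\lambda$ form an orthonormal basis of $L^2$. For $u\in L^1_{\rm loc}$, the sums $\sum_{j<J}c_\lambda(u)\psi_\lambda$ converge to $u$ in $L^1_{\rm loc}$ as $J\to\infty$.

Let $(\mathcal Af)_\lambda=\nu_\lambda^{-1}\int_{Q_\lambda}|f|$. The cubes of one level have bounded overlap. So the Hardy–Littlewood inequality and Lemma 4 give
$$(\mathcal Af)_\lambda\le Cf^{**}(\nu_\lambda),\qquad(\mathbf 1_{\{j=J\}}\mathcal Af)^{**}\le Cf^{**}\quad(J\ge0).\tag{3.1}$$
In particular,
$$\|(c_\lambda(u))_{e=0}\|_X\le C\|u\|_X.\tag{3.2}$$

For each $e\ne0$ fix $\iota=\iota(e)$ with $e_\iota=1$. By the moment conditions, for $0\le l\le L$ we can write $\psi^e=\partial_\iota^l\Psi^{e,l}$, where $\Psi^{e,l}\in C^L$ is supported in $[-M,M]^n$ and has integral zero. For $u\in W^{l,1}_{\rm loc}$, integration by parts gives
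$$c_\lambda(u)=(-1)^l2^{-jl}\nu_\lambda^{-1}\int\partial_\iota^lu(x)\,\Psi^{e,l}(2^jx-k)\,dx.\tag{3.3}$$

**Lemma 7.** *Let $\rho\in\{r,s\}\setminus\mathbb N$, and write $\rho=m+\sigma$ with $m=\lfloor\rho\rfloor$. Let $X$ be any r.i. space.*

(a) *If $u\in W^{m,1}_{\rm loc}$, then $\|(2^{j\rho}c_\lambda(u))_{e\ne0}\|_X\le C|u|_{\rho,X}$.*

(b) *If $\|a\|_X<\infty$, then $u=\sum_\lambda2^{-j\rho}a_\lambda\psi_\lambda$ converges in $L^1_{\rm loc}$, and $\|u\|_{W^\rho X}\le C\|a\|_X$.*

*Proof.* (a) Use (3.3) with $l=m$, and subtract from $\partial_\iota^mu$ its mean over $Q_\lambda$. This gives
$$2^{j\rho}|c_\lambda(u)|\le C2^{j\sigma}\nu_\lambda^{-2}\int_{Q_\lambda}\int_{|h|\le C2^{-j}}|\nabla^mu(x+h)-\nabla^mu(x)|\,dh\,dx.$$
The right side equals $C\int k_\lambda|D^\sigma\nabla^mu|\,d\mu$, where
$$k_\lambda(x,h)=\nu_\lambda^{-1}\mathbf 1_{Q_\lambda}(x)\,(2^j|h|)^{n+\sigma}\mathbf 1_{\{2^j|h|\le C\}}.$$
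We have $\int k_\lambda\,d\mu\le C$. Bounded overlap and a geometric series give $\sum_\lambda\nu_\lambda k_\lambda\le C$. Now apply Lemma 4.

(b) For $l\le m$,
$$\sum_\lambda2^{-j\rho}|a_\lambda||\nabla^l\psi_\lambda|\le C\sum_\lambda2^{-j\sigma}|a_\lambda|\mathbf 1_{Q_\lambda}.$$
By Lemma 4 with the kernel $2^{-j\sigma}\nu_\lambda^{-1}\mathbf 1_{Q_\lambda}(x)$, the right side has $X$-norm at most $C\|a\|_X$. In particular it is locally integrable. So the series and its derivatives of order at most $m$ converge a.e. and in $L^1_{\rm loc}$, and $\|\nabla^lu\|_X\le C\|a\|_X$.

Let $\omega(t)=\min\{t^{1-\sigma},t^{-\sigma}\}$. Since $\psi^e\in C^{m+1}_c$, for a.e. $(x,h)$ we have
$$|D^\sigma\nabla^mu(x,h)|\le C\sum_\lambda|a_\lambda|\,\omega(2^j|h|)\big(\mathbf 1_{Q_\lambda}(x)+\mathbf 1_{Q_\lambda}(x+h)\big).$$
Lemma 4 applies once more, because $\sum_j\omega(2^j|h|)\le C$ and $\int\omega(2^j|h|)|h|^{-n}dh\le C$. $\square$

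## 4. The upper bound in Theorem 2

By Lemma 7(b), applied with $\rho=r$ and the space $Y$, the upper bound follows from (4.2) below.

**Proposition 8.** *Let $u\in W^sX$ and $b_\lambda=2^{jr}c_\lambda(u)$. Then*
$$\|b\mathbf 1_{\{j\ge J\}}\|_X\le C2^{-J\delta}\|u\|_{W^sX}\qquad(J\ge0),\tag{4.1}$$
$$\|b\|_Y\le CK\|u\|_{W^sX}.\tag{4.2}$$
*In the exceptional case, $K$ is replaced by $K+K^\sharp$.*

### 4.1. Non-integer $s$

Let $a_\lambda=2^{js}c_\lambda(u)$. By (3.2) and Lemma 7(a), $\|a\|_X\le C\|u\|_{W^sX}$. Since $b_\lambda=2^{-j\delta}a_\lambda=\nu_\lambda^\theta a_\lambda$, estimate (4.1) is immediate and (4.2) follows from Lemma 5.

### 4.2. Integer $s$

The coefficients with $e=0$ have $\nu_\lambda=1$, so they are handled by (3.2) and Lemma 5. Fix $e\neq0$, and consider from now on only indices with this $e$. Define the linear operator
$$(Tv)_\lambda=2^j\nu_\lambda^{\theta-1}\int v(x)\Psi^{e,s-1}(2^jx-k)\,dx,\qquad v\in L^1_{\rm loc}.$$
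We have $\Psi^{e,s-1}=\partial_\iota\Psi^{e,s}$. Therefore, for $v\in BV_{\rm loc}$ with total variation measure $|Dv|$,
$$|(Tv)_\lambda|\le C2^j\nu_\lambda^{\theta-1}\int_{Q_\lambda}|v|,\qquad|(Tv)_\lambda|\le C\nu_\lambda^{\theta-1}|Dv|(Q_\lambda).\tag{4.3}$$

We first prove an endpoint estimate. For $\theta<1$, let $\mathcal N(a)=\int_0^\infty a^*(\tau)\tau^{-\theta}d\tau$. This is the norm of the Lorentz space $L^{1/(1-\theta),1}$.

**Lemma 9.** *Let $n\ge2$ and $\theta<1$. If $v\in W^{1,1}_{\rm loc}$ vanishes outside a set of finite measure, then $\mathcal N(Tv)\le C\|\nabla v\|_1$.*

*Proof.* Splitting the integral at $\tau=\|a\|_1/\|a\|_\infty$ shows that
$$\mathcal N(a)\le C\|a\|_1^{1-\theta}\|a\|_\infty^\theta .$$
Let $E$ have finite measure $V>0$ and finite perimeter $P$. Let $a^j$ be the part of $T\mathbf 1_E$ of level $j$, and put $\ell=2^{-j}$. By (4.3) and bounded overlap,
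$$\|a^j\|_1\le C\ell^\delta\min\{P,\,V/\ell\},\qquad\|a^j\|_\infty\le C\ell^{\delta-1}\min\{1,\,V/\ell^{n}\}.$$
Use the two first entries of the minima, and then the two second entries. As $\delta=n\theta$, this gives
$$\mathcal N(a^j)\le C\min\{P^{1-\theta}\ell^{(n-1)\theta},\,V/\ell\}.$$
Sum the first bound over $\ell\le P^{1/(n-1)}$ and the second over $\ell>P^{1/(n-1)}$. By the isoperimetric inequality $V\le CP^{n/(n-1)}$,
$$\mathcal N(T\mathbf 1_E)\le C\big(P+VP^{-1/(n-1)}\big)\le CP .$$
For $v\ge0$ we have $Tv=\int_0^\infty T\mathbf 1_{\{v>y\}}\,dy$. Minkowski's inequality and the coarea formula give the claim. For general $v$, treat $v_+$ and $v_-$ separately. $\square$

Now let $v=\partial_\iota^{s-1}u$ and $f=|\nabla v|$, so that $\|f\|_X\le C\|u\|_{W^sX}$. By (3.3) and (4.3),
$$|b_\lambda|=|(Tv)_\lambda|\le C\nu_\lambda^\theta(\mathcal Af)_\lambda .$$
Hence (3.1) gives
$$|b_\lambda|\le C\nu_\lambda^\theta f^{**}(\nu_\lambda),\qquad(b\mathbf 1_{\{j\ge J\}})^{**}\le C2^{-J\delta}f^{**}.\tag{4.4}$$
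This proves (4.1). It also gives
$$\|b^*\mathbf 1_{[1,\infty)}\|_Y\le\|wb^*\|_Y\le K\|b\|_X\le CK\|f\|_X .$$
It remains to estimate $\|b^*\mathbf 1_{(0,1)}\|_Y$.

**Case 1: $\theta\ge1$.** By (4.4), $|b_\lambda|\le C\int_0^{\nu_\lambda}f^*\le Cf^{**}(1)$. Lemma 5 for a single atom of mass one gives $\|\mathbf 1_{(0,1)}\|_Y\le CK\|\mathbf 1_{(0,1)}\|_X$. Hence
$$\|b^*\mathbf 1_{(0,1)}\|_Y\le CKf^{**}(1)\|\mathbf 1_{(0,1)}\|_X\le CK\|f\|_X .$$

**Case 2: $\theta<1$ and $n=1$.** This is the exceptional case. Let $0<t\le1$. Apply the first bound in (4.4) to the indices with $\nu_\lambda\ge t$, and the second to those with $\nu_\lambda<t$. We obtain
$$b^*(t)\le C\sup_{t\le\tau\le1}\tau^\theta f^{**}(\tau).$$
By Lemma 6, $\|b^*\mathbf 1_{(0,1)}\|_Y\le CK^\sharp\|f\|_X$.

**Case 3: $\theta<1$ and $n\ge2$.** Put $F(t)=\sup_{t\le\tau\le1}\tau^\theta f^*(\tau)$. We claim that, for some $C_0=C_0(n,s,r)$,
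$$\int_0^t\big(b^*(\tau)-C_0F(t)\big)_+\tau^{-\theta}\,d\tau\le Ctf^{**}(t)\qquad(0<t\le1).\tag{4.5}$$

Let $\mathcal M$ be the Hardy–Littlewood maximal operator. We use two standard estimates:
$$(\mathcal Mf)^*\le Cf^{**},\qquad|v(x)-v(y)|\le C|x-y|\big(\mathcal Mf(x)+\mathcal Mf(y)\big).$$
The first is in [6, Chapter 3]. The second holds for $x,y$ outside a null set [1, 14].

Fix $t$. These estimates show that $v$ is $Cf^{**}(t)$-Lipschitz on a set $G$ whose complement has measure at most $t$. Extend $v|_G$ to a function $v_2$ on $\mathbb R^n$ with the same Lipschitz constant, and let $v_1=v-v_2$. Both $v_1$ and $\nabla v_1$ vanish a.e. on $G$, so
$$\|\nabla v_1\|_1\le\int_{\mathbb R^n\setminus G}(f+|\nabla v_2|)\le Ctf^{**}(t).$$

If $\nu_\lambda\le t$, then (4.3) gives $|(Tv_2)_\lambda|\le Ct^\theta f^{**}(t)$. If $t<\nu_\lambda\le1$, we use $|\nabla v_2|\le f+|\nabla v_1|$ in (4.3) and get
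$$|(Tv_2)_\lambda|\le C\nu_\lambda^{\theta-1}\Big(tf^{**}(t)+F(t)\int_t^{\nu_\lambda}\tau^{-\theta}d\tau\Big)\le C\big(t^\theta f^{**}(t)+F(t)\big).$$
Consequently, for all $\tau>0$,
$$b^*(\tau)\le(Tv_1)^*(\tau)+C_0t^\theta f^{**}(t)+C_0F(t).$$
The left side of (4.5) is therefore at most $\mathcal N(Tv_1)+Ctf^{**}(t)$. Lemma 9 now proves (4.5).

Next we turn (4.5) into a norm estimate. For $i\ge0$ put
$$t_i=2^{-i},\qquad I_i=[t_{i+1},t_i),\qquad d_i=\big(b^*(t_i)-C_0F(t_i)\big)_+,$$
and define
$$d=\sum_id_i\mathbf 1_{I_i},\qquad g=\sum_it_i^{-\theta}d_i\mathbf 1_{I_i}.$$
The functions $b^*$ and $F$ are nonincreasing. So for $0<\tau<t_l$ we have $g(\tau)\le\tau^{-\theta}(b^*(\tau)-C_0F(t_l))_+$. By (4.5),
$$\int_0^{t_l}g\le Ct_lf^{**}(t_l)\qquad(l\ge0).$$
It follows that $\int_0^tg\le Ctf^{**}(t)$ for every $t>0$. Since $g$ is constant on $I_l$ and $|I_l|=t_l/2$, it also follows that $g\le Cf^{**}$ pointwise. Thus every set $E\subset(0,\infty)$ of measure $t$ satisfies
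$$\int_Eg\le\int_0^tg+t\sup_{\tau\ge t}g(\tau)\le Ctf^{**}(t).$$
Hence $g^{**}\le Cf^{**}$, and $\|g\|_X\le C\|f\|_X$.

On $I_i$ we have $d=2^\theta|I_i|^\theta g$. So Lemma 5, with atoms of mass $|I_i|$, gives $\|d\|_Y\le CK\|f\|_X$. Lemma 6 gives $\|F\mathbf 1_{(0,1)}\|_Y\le CK\|f\|_X$. Finally, for $\tau\in I_i$,
$$b^*(2\tau)\le b^*(t_i)\le d(\tau)+C_0F(\tau).$$
Therefore $\|b^*\mathbf 1_{(0,1)}\|_Y\le CK\|f\|_X$. This completes the proof of Proposition 8. $\square$

## 5. The lower bound in Theorem 2

Suppose that the cubes $Q_\lambda$ with $a_\lambda\neq0$ form a disjoint, locally finite family. Then
$$\Big\|\sum_\lambda2^{-js}a_\lambda\psi_\lambda\Big\|_{W^sX}\le C\|a\|_X .\tag{5.1}$$
For $s\notin\mathbb N$ this follows from Lemma 7(b). For $s\in\mathbb N$, all derivatives of order at most $s$ are bounded by $C\sum|a_\lambda|\mathbf 1_{Q_\lambda}$, and the rearrangement of this sum is a fixed dilation of $a^*$.

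Choose indices $\lambda_i$, $i\in\mathbb Z$, with $e\ne0$ and level $j_i=\max\{-i,0\}$, whose cubes form such a family. Put
$$\nu_i=\nu_{\lambda_i}=\min\{2^{in},1\},\qquad\tau_i=\sum_{l\le i}\nu_l .$$
The intervals $(\tau_{i-1},\tau_i]$ have length $\nu_i$ and partition $(0,\infty)$. Moreover,
$$\tau_i\le2^n\tau_{i-1},\qquad\min\{\tau_i,1\}\le2\nu_i .$$

Given $f\in X$, let $a_i=f^*(\tau_i)$ and $u=\sum_i2^{-j_is}a_i\psi_{\lambda_i}$. Since $\sum a_i\mathbf 1_{(\tau_{i-1},\tau_i]}\le f^*$, estimate (5.1) gives $\|u\|_{W^sX}\le C\|f\|_X$. For $t\in(\tau_{i-1},\tau_i]$,
$$w(2^nt)f^*(2^nt)\le C\nu_i^\theta a_i=C2^{j_ir}c_{\lambda_i}(u).$$
By Lemma 7(a), $\|wf^*\|_Y\le C|u|_{r,Y}$. We have proved, in all cases, that
$$K(X,Y)\le C\sup_{\|u\|_{W^sX}\le1}|u|_{r,Y}.\tag{5.2}$$

Now let $(n,s,r)$ be exceptional, so that $r=(s-1)+(1-\theta)$. Let $U$ be the $s$-fold primitive of $f^*\mathbf 1_{(0,1)}$ that vanishes on $(-\infty,0]$. Let $u=\chi U$, where $\chi\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. For $l\le s$,
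$$|u^{(l)}|\le C\big(f^*\mathbf 1_{(0,1)}+f^{**}(1)\mathbf 1_{(0,2)}\big),$$
so $\|u\|_{W^sX}\le C\|f\|_X$. On the set $\{0<h<1,\ -h/2<x<0\}$ we have
$$D^{1-\theta}u^{(s-1)}(x,h)=h^{\theta-1}\int_0^{x+h}f^*\ge\tfrac12h^\theta f^{**}(h).$$
The map $(x,h)\mapsto h$ sends the restriction of $\mu$ to this set to the measure $\frac12dh$ on $(0,1)$. Hence $\|t^\theta f^{**}\mathbf 1_{(0,1)}\|_Y\le4|u|_{r,Y}$. So $K^\sharp$ also satisfies the bound in (5.2), and Theorem 2 is proved. $\square$

## 6. Proof of Theorem 1

The function $A^{-1}$ is concave, nondecreasing, continuous on $[0,\infty)$ and positive on $(0,\infty)$. It satisfies $A(A^{-1}(t))\le t$, and $x\le A^{-1}(A(x))$ whenever $A(x)<\infty$. Also, $\|\mathbf 1_E\|_{L^A}=1/A^{-1}(1/|E|)$.

### Part (a)

By Theorem 2 it suffices to prove
$$K(L^A,L^B)\le\kappa\le2^{1+\theta}K(L^A,L^B).\tag{6.1}$$

Let $\kappa<\infty$ and $\|f\|_{L^A}\le1$, so that $\int A(f^*)\le1$. Fix $t>0$ and put $y=A(f^*(t))$. Since $A(f^*)$ is nonincreasing, $y\le1/t$. Hence
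$$w(t)f^*(t)\le w(t)A^{-1}(y)\le\kappa\,w(t)\max\{1,y\}^\theta B^{-1}(y)\le\kappa B^{-1}(y).$$
Thus $B(wf^*/\kappa)\le A(f^*)$ pointwise. Integrating gives $\|wf^*\|_{L^B}\le\kappa$.

Conversely, let $f=\mathbf 1_{(0,1/t)}$. Then $wf^*\ge2^{-\theta}w(1/t)\mathbf 1_{(1/(2t),1/t)}$, and so
$$\frac{2^{-1-\theta}w(1/t)}{B^{-1}(t)}\le\frac{K(L^A,L^B)}{A^{-1}(t)} .$$
Since $w(1/t)=\max\{1,t\}^{-\theta}$, this proves (6.1).

### Part (b)

The functions $A^{-1}(t)/t$ and $B^{-1}(t)/t$ are nonincreasing. Write $\tau=yt$ with $0<y\le1$ in the definitions of $\beta$ and $\alpha$. This shows that $\beta(t)/t$ is nonincreasing and that $\alpha$ is nondecreasing. Directly from the definitions, $\beta$ is nondecreasing and $\alpha(t)/t$ is nonincreasing. Also $0<\beta\le A^{-1}$ and $B^{-1}\le\alpha<\infty$.

So $\beta$ and $\alpha$ are quasiconcave. Each is within a factor $2$ of its least concave majorant [6, Chapter 2, §5]. Any positive, nondecreasing, concave $\phi$ on $(0,\infty)$ is the inverse of the Young function $x\mapsto\inf\{t>0:\phi(t)\ge x\}$, where $\inf\emptyset=\infty$. This defines $B_{\rm opt}$ and $A_{\rm opt}$.

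By the monotonicity of $B^{-1}$ and of $A^{-1}(t)/t$, for every $c>0$,
$$\kappa\le c\iff\beta\le cB^{-1}\iff A^{-1}\le c\,\alpha .$$
Finally, $L^{A_1}\to L^{A_2}$ on $(0,\infty)$ if and only if $A_1^{-1}/A_2^{-1}$ is bounded. Part (b) now follows from (a).

### Part (c)

For r.i. spaces $X,Y$, let $c(X,Y)$ be the best constant in $|u|_{r,Y}\le c|u|_{s,X}$, $u\in W^sX$. We show that
$$c(X,Y)\approx\dot K:=\sup_{\|f\|_X\le1}\|t^\theta f^*(t)\|_Y .\tag{6.2}$$

For $R\ge1$ define r.i. norms
$$\|f\|_{X_R}=\|f^*(\cdot/R^n)\|_X,\qquad\|f\|_{Y_R}=R^\delta\|f^*(\cdot/R^n)\|_Y,$$
and put $u_R(x)=R^{-s}u(Rx)$. Changes of variables give
$$|u_R|_{s,X_R}=|u|_{s,X},\qquad|u_R|_{r,Y_R}=|u|_{r,Y},\qquad\|\nabla^lu_R\|_{X_R}=R^{l-s}\|\nabla^lu\|_X .$$
By the Fatou property,
$$K(X_R,Y_R)=\sup_{\|f\|_X\le1}\|\min\{t,R^n\}^\theta f^*(t)\|_Y\ \uparrow\ \dot K\qquad(R\to\infty).$$
The constants in Theorem 2 do not depend on the spaces. Applying it to $u_R,X_R,Y_R$ and letting $R\to\infty$ gives $c(X,Y)\le C\dot K$. Conversely, (5.2) gives $K(X_R,Y_R)\le Cc(X_R,Y_R)=Cc(X,Y)$. This proves (6.2).

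For $X=L^A$ and $Y=L^B$, repeat the proof of (6.1) with $t^\theta$ in place of both $w(t)$ and $\max\{1,t\}^\theta$. It gives $\dot K\le\sup\varrho\le2^{1+\theta}\dot K$.

### Part (d)

In this part constants may also depend on $A$, $B$ and $\Omega$.

*Necessity.* For each large $j$ choose $\lambda$ of level $j$ with $Q_\lambda\subset\Omega$, and let $u_j=2^{-js}A^{-1}(2^{jn})\psi_\lambda$. By (5.1), the sequence $(u_j)$ is bounded in $W^{s,A}_\Omega$. By Lemma 7(a), for $j'\ne j$,
$$\varrho(2^{jn})\le C\|u_j\|_{W^{r,B}},\qquad\varrho(2^{jn})\le C\|u_j-u_{j'}\|_{W^{r,B}}.$$
So continuity of the embedding forces $\varrho(2^{jn})$ to be bounded, and compactness forces $\varrho(2^{jn})\to0$. This suffices, because $\varrho(t)\le2^n\varrho(2^{jn})$ for $2^{jn}\le t\le2^{(j+1)n}$.

*Sufficiency.* Assume that $\limsup_{t\to\infty}\varrho(t)<\infty$. By the definition of $\beta$,
$$\varepsilon(z):=\sup_{t\ge z}\frac{B_{\rm opt}^{-1}(t)}{B^{-1}(t)}<\infty\qquad(z\ge1).$$
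For $u\in W^{s,A}_\Omega$ put $b_\lambda=2^{jr}c_\lambda(u)$ and $b^J=b\mathbf 1_{\{j\ge J\}}$. Let $u$ range over a ball centered at zero, small enough that $\|b\|_{L^{B_{\rm opt}}}\le1$. Such a ball exists by (4.2) and (6.1).

At each level, the indices whose cubes meet $\Omega$ have total $\nu$-measure at most $C$. Applying (4.1) level by level therefore gives
$$\|b^J\|_1\le C_12^{-J\delta},\qquad|b_\lambda|\le C2^{-j\delta}A^{-1}(2^{jn}).\tag{6.3}$$

Fix $z\ge1$ and put $y=B_{\rm opt}^{-1}(z)$. If $|b_\lambda|>y$, then $t=B_{\rm opt}(|b_\lambda|)$ lies in $(z,\infty)$. Hence $|b_\lambda|\le\varepsilon(z)B^{-1}(t)$, that is,
$$B\big(|b_\lambda|/\varepsilon(z)\big)\le B_{\rm opt}(|b_\lambda|).$$
So the part of $b^J$ where $|b_\lambda|>y$ has $L^B$-norm at most $\varepsilon(z)$.

The remaining part $b'$ is bounded by $y$. By (6.3), it satisfies $(b')^{**}\le(y\mathbf 1_{(0,\tau)})^{**}$ with $\tau=C_12^{-J\delta}/y$. Altogether,
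$$\|b^J\|_{L^B}\le\varepsilon(z)+\frac{y}{B^{-1}(y2^{J\delta}/C_1)}.\tag{6.4}$$
Taking $J=0$ and using Lemma 7(b) proves the embedding.

Assume now that $\varrho(t)\to0$. We claim that $\|b^J\|_{L^B}\to0$ uniformly in $u$ as $J\to\infty$.

If $B^{-1}$ is unbounded, note that for $t\ge z_0\ge1$,
$$\beta(t)\le\beta(z_0)+B^{-1}(t)\sup_{\tau\ge z_0}\varrho(\tau).$$
Hence $\varepsilon(z)\to0$ as $z\to\infty$. The claim follows from (6.4) on letting first $J\to\infty$ and then $z\to\infty$.

If $B^{-1}$ is bounded, then $t^{-\theta}A^{-1}(t)\to0$. By (6.3), $b^J\to0$ uniformly in $L^1\cap L^\infty$, and hence in $L^B$. This proves the claim.

By Lemma 7(b), the embedding is thus the norm limit of the operators $u\mapsto\sum_{j<J}c_\lambda(u)\psi_\lambda$. These have finite rank on $W^{s,A}_\Omega$, so the embedding is compact. $\square$

## 7. Proof of Corollary 3

Each functional $g\mapsto\int(wf^*)^*g^*$ is subadditive by Hardy's lemma [6, Chapter 2, §3] and has the Fatou property. Moreover, for some $c_X>0$,
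$$c_X\int_0^{1/2}g^*\le\|g\|_Z\le\|g\|_{X'}.$$
The lower bound comes from taking $f$ to be a multiple of $\mathbf 1_{(0,1)}$, and the upper bound from $w\le1$. Hence $Z$ is an r.i. space. Since $Y''=Y$,
$$K(X,Y)=\sup_{\|g\|_{Y'}\le1}\|g\|_Z=\sup_{\|g\|_{Z'}\le1}\|g\|_Y .$$
Together with Theorem 2, this proves the first assertion. It also shows that $K(X,Y_X)=1$.

The function $g^*/w$ is nonincreasing, so $\|g\|_{Y_X}\le\|g^*/w\|_X$. For the converse, observe that
$$\frac{(wf^*)^*(t)}{w(t)}\le\frac{1}{w(t)}\sup_{\tau\ge t}w(\tau)f^*(\tau)\le\sum_{k\ge0}2^{(k+1)\theta}f^*(2^kt).$$
Under the dilation hypothesis, the right side has $X$-norm at most $C_X\|f\|_X$.

Put $\|g\|_{Y_0}=\|g^*/w\|_X$. This functional is subadditive by Hardy's lemma, has the Fatou property and dominates $\|g\|_X$. By the last display with $f=\mathbf 1_{(0,1)}$, it is finite on the indicator of a set of measure $1/2$, and hence on the indicator of every set of finite measure. So $Y_0$ is an r.i. space with $K(X,Y_0)<\infty$. By the first assertion, $Y_X\to Y_0$.

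For $X=L^p$ the hypothesis holds with $\eta=1/p$, and $\|g^*/w\|_p\approx\|t^{-\theta}g^*\|_p+\|g\|_p$. This is the norm of $L^{q,p}\cap L^p$. $\square$
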